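\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\QZ}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\kbar}{{\bar k}}
\newcommand{\ks}{{k_s}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Tp}{\mathrm{T}_p}
\newcommand{\Vp}{\mathrm{V}_p}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\invp}{[\tfrac1p]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theo}[subsection]{Theorem}
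\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{cons}[subsection]{Construction}
\numberwithin{equation}{subsection}
\title{Higher Brauer groups and the Tate conjecture at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety over a finitely generated field $k$ of characteristic $p>0$. For every $r$, we prove that the crystalline Tate conjecture in codimension $r$ holds for $X$ if and only if the image of the higher Brauer group $\Br^r(X)$ in $\Br^r(X_\kbar)$ has bounded $p$-primary torsion. This was known for divisors. The proof identifies the $p$-adic \'etale classes which descend to $k$ with the horizontal Frobenius eigenclasses of crystalline cohomology. We also show that the usual formulation of the theorem for divisors, with the separable closure in place of $\kbar$, is false in higher codimension. It fails already for a product of three ordinary elliptic curves.
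\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $d$ over a finitely generated field $k$ of characteristic $p>0$. For a prime $\ell\neq p$, the Tate conjecture for divisors on $X$ is equivalent to the finiteness of the $\ell$-primary part of $\Br(X_\ks)^{\Gamma_k}$, see \cite[Chap. 16]{CS21}. Skorobogatov and Zarhin asked in \cite{SZ08} what happens at $p$. D'Addezio \cite{DAd24} proved that for abelian varieties the $p$-primary part can be infinite, but always has finite exponent. The boundedness was extended to products by Skorobogatov \cite{Sko} and to K3 surfaces by Lazda and Skorobogatov \cite{LS}. Li and Qin \cite{LQ} then showed that, for every $X$, it is equivalent to the Tate conjecture for divisors.

In this article we solve the corresponding problem for cycles of arbitrary codimension $r$. The role of the Brauer group is played by the \emph{higher Brauer group}
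$$\Br^r(X):=H^{2r+1}_\et(X,\Z(r)),$$
where $\Z(r)$ is the motivic complex. Its relation with the Tate conjecture away from $p$ is studied in \cite{Kah12} and \cite{RS16}, and the $p$-adic theory over finite fields is due to Milne \cite{Mil86}. When $k$ is infinite, the difficulty is that $p$-adic classes have to descend along inseparable extensions as well. Galois invariance does not detect this, even for $r=1$ \cite[\S6]{DAd24}.

Write $\Br^r(X_\kbar)^k$ for the image of $\Br^r(X)$ in $\Br^r(X_\kbar)$. Let $\calT^r(X)$ be the $\Qp$-vector space of horizontal classes in the $2r$-th rational crystalline cohomology of $X/k$ on which Frobenius acts by $p^r$. Let $\delta^r(X)$ be the codimension in $\calT^r(X)$ of the span of the algebraic classes. The \emph{crystalline Tate conjecture} predicts that $\delta^r(X)=0$.

\begin{theo}[Theorem \ref{main:t}]\label{i-main:t}
For every $r$ there is an isomorphism
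$$\Br^r(X_\kbar)^k[p^\infty]\simeq(\QZ)^{\delta^r(X)}\oplus G,$$
where $G$ has finite exponent. If $X_\kbar$ is Hodge--Witt, for example ordinary, then $G$ is finite.
\end{theo}

We do not prove new cases of the Tate conjecture. On the other hand, the $\ell$-adic Tate and semisimplicity conjectures for one prime $\ell$ imply the vanishing of $\delta^r(X)$ (Corollary \ref{ell:c}), and the known cases give the following result.

\begin{coro}[Corollary \ref{known:c}]
The group $\Br^r(X_\kbar)^k[p^\infty]$ has finite exponent for every $r$ if $X$ is a product of elliptic curves or an abelian variety of dimension at most $3$. The same holds for $r=d-1$ whenever $X$ satisfies the Tate conjecture for divisors, in particular for all abelian varieties.
\end{coro}

For $r=1$ one may replace $\kbar$ with $\ks$ in the boundedness statement, and this is how the results recalled above are formulated. The direct generalisation of that formulation is false.

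\begin{theo}[Corollary \ref{counter:c}]\label{i-counter:t}
For every $p$ there are a power $q$ of $p$ and a product $X$ of three ordinary elliptic curves over $k=\F_q(t)$ with the following properties. The group $\Br^2(X_\kbar)^k[p^\infty]$ is finite, while the image of $\Br^2(X)[p^\infty]$ in $\Br^2(X_\ks)^{\Gamma_k}$ has infinite exponent.
\end{theo}

This is a special case of Theorem \ref{sep:t}, which produces unbounded torsion over $\ks$ from a condition on the Frobenius eigenvalues in degree $2r-1$.

\medskip

Theorem \ref{i-main:t} rests on a comparison which holds in every degree and every weight. We write $\Z/p^n(r)$ for the shifted logarithmic Hodge--Witt sheaf $W_n\Omega^r_{\log}[-r]$, and $\calT^{i,r}(X)$ for the analogue of $\calT^r(X)$ in degree $i$. A superscript $k$ always denotes the image of the cohomology of $X$.

\begin{theo}[Theorem \ref{comp:t}]\label{i-comp:t}
For all $i,r\geq0$ we have
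$$\calT^{i,r}(X)=\Big(\varprojlim_n H^i(X_\kbar,\Z/p^n(r))^k\Big)\invp=\Vp\big(H^i(X_\kbar,\QZ(r))^k\big).$$
\end{theo}

For $(i,r)=(2,1)$, the middle term is the target of the flat Tate conjecture of \cite{DAd24}. We take from that article the idea of working with these images, as well as the passage from Tate modules to exponents. In higher codimension there is no Picard variety and no $p$-divisible group to work with. We descend classes directly to a Cohen ring of $k$, one power of $p$ at a time. In the other direction, we lift horizontal classes to absolute crystalline cohomology. Here the degeneration of the Leray spectral sequence is used as in Morrow's work \cite{Mor19}, and Deligne's canonical splitting \cite{Del94} makes the lift compatible with Frobenius.

\subsection{Outline of the article}
In \S\ref{prel:s} we collect what we need on logarithmic Hodge--Witt and crystalline cohomology. In \S\ref{comp:s} we prove Theorem \ref{i-comp:t}. In \S\ref{main:s} we deduce Theorem \ref{i-main:t} and we relate it to the $\ell$-adic Tate conjecture. Finally, in \S\ref{sep:s}, we study the separable closure and we prove Theorem \ref{i-counter:t}.

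\section{Notation}

Throughout, $k$ is a finitely generated field of characteristic $p>0$ and transcendence degree $e$. We fix an algebraic closure $\kbar$, we write $\ks\subseteq\kbar$ for the separable closure, and we set $\Gamma_k:=\Aut(\kbar/k)$. The letter $X$ denotes a smooth projective geometrically connected $k$-variety of dimension $d$. If $H$ is a contravariant functor and $K/k$ is a field extension, $H(X_K)^k$ is the image of $H(X)\to H(X_K)$. For an abelian group $G$ we put $\Tp(G):=\varprojlim_nG[p^n]$ and $\Vp(G):=\Tp(G)\invp$.

All de Rham--Witt complexes are taken over $\F_p$, and cohomology is \'etale unless otherwise stated. We set $\QZ(r):=\varinjlim_n\Z/p^n(r)$ and
$$H^i(Y,\Zp(r)):=H^i\big(R\varprojlim_nR\Gamma(Y,\Z/p^n(r))\big),\qquad H^i(Y,\Qp(r)):=H^i(Y,\Zp(r))\invp.$$
Crystalline cohomology over a ring $R$ is written $H^i(Y/R)$, and $\varphi$ is the endomorphism induced by the absolute Frobenius. The schemes $X$, $X_\ks$ and $X_\kbar$ are filtered limits of smooth $\F_p$-schemes with affine transition maps. Constructions with coefficients killed by $p^n$ extend to them by passing to the limit.

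\section{Preliminary results}\label{prel:s}

\subsection{}
Let $Y$ be one of $X$, $X_\ks$, $X_\kbar$. By \cite[Thm. 8.5]{GL00}, the reduction modulo $p^n$ of the \'etale motivic complex $\Z(r)$ is $\Z/p^n(r)$. Moreover, $\CH^r(Y)\to H^{2r}_\et(Y,\Z(r))$ is an isomorphism after tensoring with $\Q$. We obtain a functorial exact sequence
\begin{equation}\label{kummer:e}
\CH^r(Y)\otimes\QZ\xrightarrow{\ \cl\ }H^{2r}(Y,\QZ(r))\to\Br^r(Y)[p^\infty]\to0.
\end{equation}
This is the only property of $\Br^r$ that we use.

The inclusion $W_n\Omega^r_{\log}[-r]\subseteq W_n\Omega^\bullet$ and the comparison theorem \cite[Thm. II.1.4]{Ill79} give a functorial map
$$c:H^i(Y,\Z/p^n(r))\to H^i(Y/(\Z/p^n)).$$
It sends cycle classes to crystalline cycle classes \cite{Gro85}. We use the same letter for its $p$-adic version.

\subsection{}\label{geom:ss}
Put $W:=W(\kbar)$. We recall the following facts from \cite[\S IV.3]{IR83} and \cite[\S1]{Mil86}. The group $H^i(X_\kbar,\Zp(r))$ equals $\varprojlim_nH^i(X_\kbar,\Z/p^n(r))$. Its torsion subgroup has finite exponent, and the quotient $\Lambda^{i,r}$ by the torsion is a finite free $\Zp$-module. If $X_\kbar$ is Hodge--Witt, then the torsion subgroup is finite. Finally, $c$ induces an isomorphism
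\begin{equation}\label{slope:e}
H^i(X_\kbar,\Qp(r))\xrightarrow{\sim}H^i(X_\kbar/W)\invp^{\varphi=p^r}.
\end{equation}
The coefficient sequence reads
\begin{equation}\label{coeff:e}
0\to\Lambda^{i,r}\otimes\QZ\to H^i(X_\kbar,\QZ(r))\to H^{i+1}(X_\kbar,\Zp(r))_{\mathrm{tors}}\to0.
\end{equation}
In particular, $\Tp(H^i(X_\kbar,\QZ(r)))=\Lambda^{i,r}$.

\begin{lemm}\label{groups:l}
Every subquotient $G$ of $H^i(X_\kbar,\QZ(r))$ is the direct sum of $(\QZ)^{\dim\Vp(G)}$ and a group of finite exponent. The latter is finite if $X_\kbar$ is Hodge--Witt. The number $\dim\Vp(G)$ is additive in short exact sequences of such subquotients.
\end{lemm}

\begin{proof}
By \eqref{coeff:e}, the group $p^NG$ is of cofinite type for some $N$, and we may take $N=0$ in the Hodge--Witt case. After increasing $N$, it becomes the maximal divisible subgroup of $G$, which is a direct summand. This proves the first two assertions.

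Let $0\to G'\to G\to G''\to0$ be exact, and choose $N$ which works for the three groups. The surjection $p^NG\to p^NG''$ has kernel $G'\cap p^NG$. This kernel is of cofinite type and its maximal divisible subgroup is $p^NG'$. Hence the coranks add up.
\end{proof}

The next lemma uses the Nygaard complex, for which one may consult \cite[\S8.1]{BMS19}.

\begin{lemm}\label{nygaard:l}
If $y\in H^i(X/\Zp)$ satisfies $\varphi(y)=p^ry$, then $p^ry$ lies in $c(H^i(X,\Zp(r)))$.
\end{lemm}

\begin{proof}
Let $\mathcal N$ be the pro-complex with $\mathcal N^j=W_\bullet\Omega^j_X$, whose differential is $dV$ in degree $r-1$ and $d$ in the other degrees. Define $\iota,\psi:\mathcal N\to W_\bullet\Omega^\bullet_X$ and $\theta:W_\bullet\Omega^\bullet_X\to\mathcal N$ in degree $j$ by
$$
(\iota,\psi,\theta)=
\begin{cases}
(p^{r-j-1}V,\ 1,\ p^jF)&\text{if }j<r,\\
(1,\ p^{j-r}F,\ p^r)&\text{if }j\geq r.
\end{cases}
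$$
These are maps of complexes, by the relations $FdV=d$, $dF=pFd$, $Vd=pdV$ and $VF=p$. They satisfy $\iota\theta=p^r$ and $\psi\theta=\varphi$.

Since $V$ and $pF$ are nilpotent on each $W_n\Omega^j_X$, the map $\iota-\psi$ is invertible in degrees $j\neq r$. In degree $r$ it equals $1-F$. By \cite[Thm. I.5.7.2]{Ill79}, applied to a smooth $\F_p$-scheme of which $X$ is a localisation, this is a surjection of \'etale pro-sheaves with kernel $W_\bullet\Omega^r_{X,\log}$. We get an exact sequence
$$H^i(X,\Zp(r))\to H^i(R\varprojlim R\Gamma(X,\mathcal N))\xrightarrow{\iota-\psi}H^i(X/\Zp).$$
The class $\theta(y)$ is killed by $\iota-\psi$. Any of its preimages is sent by $c$ to $\iota\theta(y)=p^ry$.
\end{proof}

\begin{cons}\label{cohen:c}
Choose a connected affine scheme $S$ with function field $k$, \'etale over $\Spec\F_p[t_1,\dots,t_e]$. Lift it to a $p$-adically complete ring $R$, formally \'etale over $\Zp\langle t_1,\dots,t_e\rangle$, with the Frobenius lift $\sigma(t_j)=t_j^p$. The completion $C$ of $R_{(p)}$ is a Cohen ring of $k$. Put $C_n:=C/p^n$, and let $\Omega^1_C$ be the module of continuous differentials, which is free on the $dt_j$. The lift $\sigma$ determines a faithfully flat Frobenius-equivariant map $C\to W$.

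By crystalline finiteness and base change \cite[\S7]{BO78}, the complex $R\Gamma(X/C)$ is perfect, and its base changes to $C_n$ and to $W$ are $R\Gamma(X/C_n)$ and $R\Gamma(X_\kbar/W)$. In particular, $H^i(X_\kbar/W)=W\otimes_CH^i(X/C)$, and there are exact sequences
\begin{equation}\label{uct:e}
0\to H^i(X/C)/p^n\to H^i(X/C_n)\to H^{i+1}(X/C)[p^n]\to0.
\end{equation}

Embed $X$ in a projective space $P$ over $C$, and let $D_n$ be the divided power envelope of $X$ in $P_n:=P\otimes C_n$. The de Rham complex $\calO_{D_n}\otimes\Omega^\bullet_{P_n/(\Z/p^n)}$ computes $R\Gamma(X/(\Z/p^n))$. We filter it by the degree in the $dt_j$. The $a$-th graded piece computes $\Omega^a_{C}\otimes_C R\Gamma(X/C_n)[-a]$. Taking the derived limit over $n$, we get the spectral sequence
\begin{equation}\label{ss:e}
E_1^{a,b}=\Omega^a_C\otimes_CH^b(X/C)\Rightarrow H^{a+b}(X/\Zp),
\end{equation}
whose first differential is the Gauss--Manin connection $\nabla$. It is multiplicative. It is also compatible with $\varphi$, because $\sigma$ extends to a Frobenius lift of $P$.

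There is a similar spectral sequence modulo $p^n$. It shows that $H^i(X/(\Z/p^n))$ maps to the horizontal elements of $H^i(X/C_n)$, and that the first arrow of \eqref{uct:e} commutes with $\nabla$.
\end{cons}

\begin{defi}
We set
$$\calT^{i,r}(X):=\{x\in H^i(X/C)\invp\ :\ \nabla x=0,\ \varphi(x)=p^rx\}$$
and $\calT^r(X):=\calT^{2r,r}(X)$. Using \eqref{slope:e}, we regard $\calT^{i,r}(X)$ as a subspace of $H^i(X_\kbar,\Qp(r))$. We write $\calA^r(X)$ and $\calA^r(X_\kbar)$ for the $\Qp$-spans in $H^{2r}(X_\kbar,\Qp(r))$ of the classes of cycles on $X$ and on $X_\kbar$.
\end{defi}

\section{Comparing with crystalline cohomology}\label{comp:s}

We start with the descent. Note that in the next statement the classes on $X$ which give the various $x\otimes p^{-n}$ are not assumed to be compatible, and their orders are arbitrary.

\begin{prop}\label{descent:p}
Let $x\in H^i(X_\kbar,\Zp(r))$. If $x\otimes p^{-n}$ lies in $H^i(X_\kbar,\QZ(r))^k$ for every $n$, then the image of $x$ in $H^i(X_\kbar,\Qp(r))$ lies in $\calT^{i,r}(X)$.
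\end{prop}

\begin{proof}
Let $M$ be the quotient of $H^i(X/C)$ by its torsion. It is a finite free $C$-module with a connection. Let $x'\in W\otimes_CM$ be the image of $c(x)$.

Fix $n$. By assumption, there are $m\geq n$ and $y\in H^i(X,\Z/p^m(r))$ whose pullback to $X_\kbar$ is the reduction of $p^{m-n}x$. Let $y'\in H^i(X/C_m)$ be the image of $c(y)$. It is horizontal by Construction \ref{cohen:c}, and $1\otimes y'$ is the reduction of $p^{m-n}c(x)$.

The image of $y'$ in the last term of \eqref{uct:e} vanishes after tensoring with $W$. By faithful flatness it vanishes, so $y'$ is a horizontal element of $H^i(X/C)/p^m$. Its image in $M/p^m$ becomes divisible by $p^{m-n}$ after tensoring with $W$. Again by faithful flatness, it is the image of an element $z_n$ under the injection
$$p^{m-n}:M/p^n\hookrightarrow M/p^m.$$
This injection commutes with $\nabla$, and it remains injective after tensoring with $\Omega^1_C$ or with $W$. Therefore $\nabla z_n=0$ and $1\otimes z_n\equiv x'\pmod{p^n}$.

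The last congruence determines $z_n$ uniquely. Thus the $z_n$ form a compatible system, and their limit $z\in M$ is horizontal with $1\otimes z=x'$. Since $\varphi(x')=p^rx'$ and $C\to W$ commutes with Frobenius, we have $\varphi(z)=p^rz$.
\end{proof}

For the opposite inclusion we need the following form of Deligne's splitting \cite[\S2]{Del94}.

\begin{lemm}\label{deligne:l}
Let $H$ be a graded vector space with a finite increasing filtration $P_\bullet$ by graded subspaces. Let $L$ be an endomorphism of degree $2$ with $LP_b\subseteq P_{b+2}$, such that $L^j:\gr_{d-j}H\to\gr_{d+j}H$ is bijective for all $j\geq0$. Let $j\geq0$, and let $x\in\gr_{d-j}H$ be a homogeneous element with $L^{j+1}x=0$. Then $x$ has a unique lift $y\in P_{d-j}$ such that
$$L^sy\in P_{d+s-1}\quad\text{for every }s>j,$$
and this lift is homogeneous.
\end{lemm}

\begin{proof}
Suppose that two such lifts have a non-zero difference $z$. Then $z\in P_{d-s}\setminus P_{d-s-1}$ for some $s>j$. Hence $L^sz\notin P_{d+s-1}$, a contradiction.

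For the existence, start with any homogeneous lift $y$. It satisfies $L^sy\in P_{d+s}$ for $s=j+1$. Suppose, for some $s>j$, that $L^sy\in P_{d+s}$ and that the required condition holds for all $s'$ with $j<s'<s$. Choose $z\in P_{d-s}$, of the same degree as $y$, with $L^s(y-z)\in P_{d+s-1}$. For $s'<s$ we have $L^{s'}z\in P_{d-s+2s'}\subseteq P_{d+s'-1}$, so the earlier conditions still hold for $y-z$. Moreover, $L^{s+1}(y-z)\in P_{d+s+1}$, so we can continue. The process stops because the filtration is finite.
\end{proof}

\begin{prop}\label{lift:p}
Every element of $\calT^{i,r}(X)$ is the image of a class in $H^i(X,\Qp(r))$.
\end{prop}

\begin{proof}
We invert $p$ in \eqref{ss:e}. Let $L$ be the cup product with the hyperplane class in $H^2(X/\Zp)$. It acts on the spectral sequence, and $\varphi L=pL\varphi$. The maps
$$L^j:H^{d-j}(X/C)\invp\to H^{d+j}(X/C)\invp$$
are horizontal isomorphisms. This is the crystalline hard Lefschetz theorem, proved in \cite{KM74} over finite fields and in \cite{Mor19} for smooth projective families. It follows that $L^j:E_2^{a,d-j}\to E_2^{a,d+j}$ is bijective.

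The spectral sequence degenerates at $E_2$ by the argument of \cite{Del68}. Indeed, suppose that $E_s=E_2$ for some $s\geq2$, and let $x\in E_s^{a,d-j}$ be primitive. Then $d_sx\in E_s^{a+s,d-(j+s-1)}$ is killed by $L^{j+1}$. Since $L^{j+s-1}$ is injective on this group, $d_sx=0$. The Lefschetz decomposition gives $d_s=0$.

We may therefore apply Lemma \ref{deligne:l} to $H=\bigoplus_nH^n(X/\Zp)\invp$, with the filtration indexed so that $\gr_bH^n=E_2^{n-b,b}$. Let $x\in\calT^{i,r}(X)\subseteq E_2^{0,i}$, and write $x=\sum_sL^sx_s$ for its Lefschetz decomposition. By uniqueness of this decomposition, $\varphi(x_s)=p^{r-s}x_s$. Let $y_s$ be the lift of $x_s$ given by the lemma. Since $\varphi$ preserves the filtration, $p^{s-r}\varphi(y_s)$ is a lift of $x_s$ with the same properties. Hence $\varphi(y_s)=p^{r-s}y_s$.

The class $y=\sum_sL^sy_s$ lifts $x$ and satisfies $\varphi(y)=p^ry$. A non-zero multiple of it comes from an integral class with the same property. We conclude by Lemma \ref{nygaard:l}.
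\end{proof}

\begin{theo}\label{comp:t}
The following subspaces of $H^i(X_\kbar,\Qp(r))$ are equal:
\begin{enumerate}
\item $\calT^{i,r}(X)$;
\item $H^i(X_\kbar,\Qp(r))^k$;
\item $\big(\varprojlim_nH^i(X_\kbar,\Z/p^n(r))^k\big)\invp$;
\item $\Vp\big(H^i(X_\kbar,\QZ(r))^k\big)$.
\end{enumerate}
\end{theo}

\begin{proof}
Proposition \ref{lift:p} gives $(1)\subseteq(2)$. The inclusions $(2)\subseteq(3)\subseteq(4)$ follow from the definitions and \S\ref{geom:ss}. Proposition \ref{descent:p} gives $(4)\subseteq(1)$.
\end{proof}

In particular, $\calT^{i,r}(X)$ does not depend on the choices made in Construction \ref{cohen:c}, it is fixed by $\Gamma_k$, and $\calA^r(X)\subseteq\calT^r(X)$. We put $\delta^r(X):=\dim\calT^r(X)/\calA^r(X)$.

\section{Main results}\label{main:s}

\begin{theo}\label{main:t}
We have $\Br^r(X_\kbar)^k[p^\infty]\simeq(\QZ)^{\delta^r(X)}\oplus G$, where $G$ has finite exponent. The group $G$ is finite if $X_\kbar$ is Hodge--Witt. Moreover, the following are equivalent.
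\begin{enumerate}
\item The crystalline Tate conjecture holds for $X$ in codimension $r$.
\item The map $\CH^r(X)\otimes\Qp\to\big(\varprojlim_nH^{2r}(X_\kbar,\Z/p^n(r))^k\big)\invp$ is surjective.
\item The group $\Br^r(X_\kbar)^k[p^\infty]$ has finite exponent.
\end{enumerate}
\end{theo}

\begin{proof}
Let $I:=H^{2r}(X_\kbar,\QZ(r))^k$, and let $A$ be the image of $\CH^r(X_\kbar)\otimes\QZ$ in $H^{2r}(X_\kbar,\QZ(r))$. The group $\Br^r(X)$ is torsion, since motivic cohomology of weight $r$ vanishes in degrees greater than $2r$. Thus \eqref{kummer:e}, applied to $X$ and to $X_\kbar$, gives
$$\Br^r(X_\kbar)^k[p^\infty]=I/(I\cap A).$$
By Theorem \ref{comp:t} we have $\Vp(I)=\calT^r(X)$. The group $A$ is the image of $\calA^r(X_\kbar)$ in $\Lambda^{2r,r}\otimes\QZ$, so that $\Vp(A)=\calA^r(X_\kbar)$. Since $\Vp$ is left exact,
$$\Vp(I\cap A)=\calT^r(X)\cap\calA^r(X_\kbar).$$

We claim that this intersection is $\calA^r(X)$. Let $x=\sum_ja_j\cl(Z_j)$ be one of its elements, with the cycles $Z_j$ defined over a finite normal extension $k'/k$. As $x$ is fixed by $\Gamma_k$, it equals its average under $\Aut(k'/k)$. The pullback to $X_{k'}$ of the pushforward of $Z_j$ to $X$ is $\sum_{g\in\Aut(k'/k)}gZ_j$ multiplied by the inseparable degree of $k'/k$. Hence the average lies in $\calA^r(X)$, which proves the claim.

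The structure of $I/(I\cap A)$ now follows from Lemma \ref{groups:l}. This also shows that (1) and (3) are equivalent. The equivalence of (1) and (2) is part of Theorem \ref{comp:t}.
\end{proof}

We now compare with $\ell$-adic cohomology. We fix a prime $\ell\neq p$.

\begin{prop}\label{ell:p}
If $i\neq2r$, then $\calT^{i,r}(X)=0$. The dimension of $\calT^r(X)$ is at most the multiplicity of the trivial representation in the semisimplification of the $\Gamma_k$-module $H^{2r}(X_\kbar,\Q_\ell(r))$.
\end{prop}

\begin{proof}
After shrinking $S$, the variety $X$ extends to a smooth projective morphism $f:\mathcal X\to S$. Let $\calL:=R^if_*\Q_\ell(r)$, and let $\calE$ be the $r$-th Tate twist of the convergent $F$-isocrystal $R^if_{\mathrm{crys}*}\calO$. By \cite{Laz16}, $\calE$ comes from an overconvergent $F$-isocrystal $\calE^\dagger$.

We use two full faithfulness theorems. The first is for the restriction of convergent $F$-isocrystals from $S$ to $\Spec k$. It is de Jong's theorem \cite[Thm. 1.1]{deJ98}, applied at the points of codimension one (see \cite[\S2.2]{DK17}). The second is for the functor from overconvergent to convergent $F$-isocrystals \cite{Ked04}. Together they give
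$$\calT^{i,r}(X)=H^0_{\mathrm{rig}}(S/\Qp,\calE^\dagger)^{F=1}.$$

By \cite{KM74}, the objects $\calE^\dagger$ and $\calL$ have the same Frobenius polynomials at all closed points. They are pure of weight $i-2r$. A non-zero horizontal section has non-zero fibres, so it can be fixed by Frobenius only if $i=2r$.

Suppose that $i=2r$. The duals of $\calE^\dagger$ and $\calL$ have the same $L$-function over $\F_p$. Let $m$ be the order of its pole at $p^{-e}$. In both theories the trace formula holds and $H^j_c$ has weights at most $j$ (see \cite{Del80}, \cite{ELS93} and \cite{Ked06}). Thus only $H^{2e}_c$ contributes to $m$. By Poincar\'e duality, $m$ is the algebraic multiplicity of the Frobenius eigenvalue $1$ on $H^0_{\mathrm{rig}}(S/\Qp,\calE^\dagger)$, and also on $H^0(S_{\bar\F_p},\calL)$. The first description gives $\dim\calT^r(X)\leq m$. The second shows that $m$ is at most the multiplicity in the statement.
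\end{proof}

\begin{coro}\label{ell:c}
\begin{enumerate}
\item If $i\neq2r$, then $H^i(X_\kbar,\QZ(r))^k$ has finite exponent.
\item Suppose that $H^{2r}(X_\kbar,\Q_\ell(r))$ is a semisimple $\Gamma_k$-module, and that the $\ell$-adic Tate conjecture holds for $X$ in codimensions $r$ and $d-r$. Then $\Br^r(X_\kbar)^k[p^\infty]$ has finite exponent.
\end{enumerate}
\end{coro}

\begin{proof}
The first part follows from Proposition \ref{ell:p}, Theorem \ref{comp:t} and Lemma \ref{groups:l}.

For the second, let $m:=\dim H^{2r}(X_\kbar,\Q_\ell(r))^{\Gamma_k}$. By semisimplicity, the Poincar\'e pairing is perfect on invariants. Hence there are cycles $Z_1,\dots,Z_m$ of codimension $r$ and $Z'_1,\dots,Z'_m$ of codimension $d-r$ on $X$ with $\det(Z_a\cdot Z'_b)\neq0$. The crystalline classes of the $Z_a$ are then linearly independent. Proposition \ref{ell:p} gives
$$\dim\calT^r(X)\leq m\leq\dim\calA^r(X),$$
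so that $\delta^r(X)=0$.
\end{proof}

\begin{coro}\label{known:c}
The group $\Br^r(X_\kbar)^k[p^\infty]$ has finite exponent in each of the following cases:
\begin{enumerate}
\item $r=d-1\geq1$ and $X$ satisfies the Tate conjecture for divisors;
\item $X$ is an abelian variety of dimension at most $3$;
\item $X$ is a product of elliptic curves.
\end{enumerate}
\end{coro}

\begin{proof}
In case (1), the group $\Br(X_\ks)^{\Gamma_k}[p^\infty]$ has finite exponent by \cite{LQ} (by \cite{DAd24} for abelian varieties). Theorem \ref{main:t} gives $\delta^1(X)=0$. By hard Lefschetz, $L^{d-2}:\calT^1(X)\to\calT^{d-1}(X)$ is bijective, and it preserves algebraic classes. Thus $\delta^{d-1}(X)=0$.

Abelian varieties satisfy the Tate conjecture for divisors and have semisimple cohomology, by the theorems of Tate, Zarhin and Mori. Since $\delta^0(X)=\delta^d(X)=0$, case (2) follows from the previous paragraph. Products of elliptic curves satisfy the $\ell$-adic Tate conjecture in every codimension, by \cite{Spi99} over finite fields and \cite{Kah23} in general. Case (3) then follows from Corollary \ref{ell:c}.
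\end{proof}

\section{Passing to the separable closure}\label{sep:s}

\subsection{}
We first explain where the unbounded torsion comes from. The group $\ks^\times\otimes\QZ$ is large when $k$ is infinite, while $\kbar^\times\otimes\QZ=0$. Multiplying its elements with classes of degree $2r-1$ and weight $r-1$, we get classes in $H^{2r}(X_\ks,\QZ(r))$ which vanish over $\kbar$. For a constant variety, they can be algebraic only if the relevant part of the odd cohomology occurs in the cohomology of a curve. This is automatic for $r=1$, but not in general.

\begin{theo}\label{sep:t}
Let $X_0$ be a smooth projective geometrically connected variety of dimension $d$ over $\F_q$. Suppose that the Frobenius endomorphism has an eigenvalue $\alpha\in\overline{\Q}_p$ on the crystalline cohomology of degree $2r-1$ such that $\alpha/q^{r-1}$ is a $p$-adic unit but not an algebraic integer. Let $k=\F_q(t)$ and $X=X_0\otimes k$. Then $\Br^r(X_\ks)^k[p^\infty]$ has infinite exponent.
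\end{theo}

\begin{proof}
In this proof $W$ denotes $W(\bar\F_q)$. Put $Y:=X_0\otimes\bar\F_q$, and let $\pi$ be its Frobenius endomorphism. By \eqref{slope:e}, the spaces
$$H^{2r-1}(Y,\Qp(r-1))\quad\text{and}\quad H^{2d-2r+1}(Y,\Qp(d-r+1))$$
are $\Qp$-forms of the parts of crystalline cohomology of slopes $r-1$ and $d-r+1$. The Poincar\'e pairing $\langle-,-\rangle$ puts them in perfect duality over $\Qp$. Since $\alpha/q^{r-1}$ is a unit, $q^d/\alpha$ is an eigenvalue of $\pi$ on the second space.

Choose $v\in H^{2d-2r+1}(Y,\Zp(d-r+1))$ whose rational class is non-zero and is killed by $Q(\pi)$, where $Q$ is the minimal polynomial of $q^d/\alpha$ over $\Q$. Choose $u\in H^{2r-1}(Y,\Zp(r-1))$ with $\langle u,v\rangle\neq0$. Let $a$ be the valuation of $\langle u,v\rangle\in\Zp$.

Cup product with $c(v)$, followed by the trace, is a morphism $R\Gamma(Y/W)\to W[1-2r]$. For every smooth curve $U$ over $\bar\F_q$, the K\"unneth formula \cite[Thm. V.4.2.1]{Ber74} then gives maps
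$$\rho:H^{2r}(Y\times U,\Z/p^N(r))\xrightarrow{\ c\ }H^{2r}(Y\times U/W_N)\to H^1(U/W_N).$$
They are functorial in $U$ and compatible with reduction in $N$. For an invertible function $h$ on $U$, write $[h]\in H^1(U,\Z/p^N(1))$ for its logarithmic class. For $u'\in H^{2r-1}(Y,\Zp(r-1))$ we have, up to a fixed sign,
\begin{equation}\label{rho:e}
\rho(u'\cup[h])=\langle u',v\rangle\dlog h.
\end{equation}

\medskip

We first prove that $\rho$ kills the class of every cycle $Z$ of codimension $r$. Taking the closure of $Z$, we may assume that $U$ is projective and connected. Choose $m$ such that $U$ and $Z$ are defined over $\F_{q^m}$, and let $\pi_U$ be the corresponding Frobenius endomorphism of $U$. Up to sign, $\rho(\cl(Z))$ is the reduction of $Z_*c(v)$, where
$$Z_*:H^{2d-2r+1}(Y/W)\to H^1(U/W)$$
is the action of the correspondence $Z$. The endomorphism $\pi^m\times\pi_U$ multiplies $\cl(Z)$ by $q^{mr}$, whence
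$$\pi_U\circ Z_*=q^{m(r-d)}Z_*\circ\pi^m.$$
Suppose that $Z_*c(v)\neq0$. Since $H^1(U/W)$ is torsion-free, $\pi_U$ has an eigenvalue $\beta=(q^r/\alpha')^m$, where $\alpha'$ is a conjugate of $\alpha$ over $\Q$. Now $q^m/\beta$ is also an eigenvalue of $\pi_U$, so it is an algebraic integer. But $q^m/\beta=(\alpha'/q^{r-1})^m$, which contradicts the assumption on $\alpha$.

\medskip

Next we construct classes on $X$. Fix $n>a$. Choose $m$ such that the reduction of $u$ modulo $p^n$ comes from a class $u_n$ on $X_0\otimes\F_{q^m}$, and choose $\lambda$ with $\F_{q^m}=\F_q(\lambda)$. Let
$$b_n\in H^{2r}(X,\Z/p^n(r))$$
be the corestriction of $u_n\cup[t-\lambda]$ from $\F_{q^m}(t)$ to $k$. Write $g$ for the Frobenius automorphism of $\bar\F_q/\F_q$. Over $\bar\F_q(t)$, the class $b_n$ is the reduction modulo $p^n$ of
$$w:=\sum_{j=0}^{m-1}g^ju\cup[t-g^j\lambda].$$
Note that $w$ is defined with $\Z/p^N(r)$-coefficients for every $N$.

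We claim that the image of $p^{n-a-1}b_n$ in $\Br^r(X_\ks)$ is non-zero. Suppose that it is zero. By \eqref{kummer:e}, there are an integer $N>a$, a smooth curve $U$ whose function field $K$ is finite and separable over $\bar\F_q(t)$, and a cycle $Z$ on $Y\times U$, such that the functions $t-g^j\lambda$ are invertible on $U$ and
$$p^{N-a-1}w=\cl(Z)\quad\text{in }H^{2r}(Y\times U,\Z/p^N(r)).$$
Choose integers $e_j\equiv p^{N-a-1}\langle g^ju,v\rangle\pmod{p^N}$, and put $h:=\prod_j(t-g^j\lambda)^{e_j}$. Applying $\rho$ and using \eqref{rho:e}, we find that $\dlog h=0$ in $H^1(U/W_N)$.

By \cite[Prop. III.1.4]{IR83}, the operator $F^N$ induces an isomorphism $W_N\Omega^1_U\simeq\mathcal H^1(W_N\Omega^\bullet_U)$. It sends a logarithmic form to its own class. Thus $\dlog h=0$ in $W_N\Omega^1_K$, and by \cite[Prop. I.3.23.2]{Ill79} the function $h$ is a $p^N$-th power in $K$. Since $K/\bar\F_q(t)$ is separable, $h$ is already a $p^N$-th power in $\bar\F_q(t)$. However, the elements $g^j\lambda$ are distinct, so the order of $h$ at $\lambda$ is $e_0$, which has $p$-adic valuation $N-1$. This is a contradiction, and the claim follows.

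The image of $b_n$ in $\Br^r(X_\ks)$ therefore has order at least $p^{n-a}$. As $a$ does not depend on $n$, the theorem is proved.
\end{proof}

\begin{coro}\label{counter:c}
Let $E_1$ and $E_2$ be ordinary elliptic curves over $\F_q$ with non-isomorphic endomorphism algebras, and let $X$ be the base change of $E_1\times E_1\times E_2$ to $k=\F_q(t)$. Then $\Br^2(X_\kbar)^k[p^\infty]$ is finite, and $\Br^2(X_\ks)^k[p^\infty]$ has infinite exponent. For every $p$, such curves exist over some $\F_q$.
\end{coro}

\begin{proof}
The variety $X_\kbar$ is ordinary, hence Hodge--Witt. The first assertion follows from Corollary \ref{known:c} and Theorem \ref{main:t}.

Let $\pi_j\in\Zp^\times$ be the unit root of $E_j$, and put $\bar\pi_j:=q/\pi_j$. Then $\alpha:=\pi_1^2\bar\pi_2$ is a Frobenius eigenvalue in degree $3$, and $\alpha/q=\pi_1^2/\pi_2$ is a $p$-adic unit. The quadratic fields $\Q(\pi_1)$ and $\Q(\pi_2)$ are distinct, so $\pi_1^2/\bar\pi_2$ is a conjugate of $\alpha/q$. It has negative valuation, so $\alpha/q$ is not an algebraic integer. Theorem \ref{sep:t} applies with $r=2$.

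Finally, $p$ splits in infinitely many imaginary quadratic fields. By Deuring's theorem, each of them is the endomorphism algebra of an ordinary elliptic curve over a finite field of characteristic $p$.
\end{proof}

\end{document}
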